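\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}
\title{On the symmetries of a Hamiltonian decomposition of a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the Cartesian product of $n$ cycles of length $m\geq 3$ always has a Hamiltonian cycle whose images under the cyclic shifts of the coordinates partition the edge-set. The case $m=4$ settles a conjecture of Bouya, Mahmoodian, Shokrian Zini and Tefagh on the hypercube $Q_{2n}$, so far known for $n=2^a3^b$. We deduce that every finite group is the full automorphism group of a Hamiltonian decomposition of a hypercube.
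\end{abstract}

\section{Introduction}
Let $Q_d$ be the $d$-dimensional hypercube and, for $m\geq3$, let $T(m,n)$ be the \emph{torus} obtained as the Cartesian product of $n$ cycles of length $m$. The factors are called its \emph{axes}. Since $Q_2$ is a $4$-cycle, we have $Q_{2n}=T(4,n)$. A \emph{Hamiltonian decomposition} (briefly, an HD) of a graph is a partition of its edges into Hamiltonian cycles. The \emph{full automorphism group} $\Aut(\HH)$ of an HD $\HH$ consists of the automorphisms of the graph that permute the cycles of $\HH$.

The existence of HDs of these graphs is classical. We refer to \cite{Ri} for $Q_{2^k}$; to \cite{AS} for all tori, hence for all $Q_{2n}$; to \cite{BS,OS} for algorithms; and to \cite{P} for the recent solution of the directed problem for tori. These existence theorems do not prescribe any symmetry between the cycles.

Following Ramras \cite{Ra}, a set of edges is \emph{fundamental} if its images under some group of automorphisms partition the edge-set. Mollard and Ramras \cite[Question 3]{MR} asked which decompositions of a hypercube into cycles arise in this way. For Hamiltonian cycles, Bouya, Mahmoodian, Shokrian Zini and Tefagh \cite{BMST} conjectured the following:
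\begin{quote}
{\it For every $n$, the hypercube $Q_{2n}=T(4,n)$ has an HD in which each cycle is obtained from any other by permuting the axes.}
\end{quote}
This is proved in \cite{MR} when $n$ is a power of $2$, and in \cite{BMST} when $n=2^a3^b$. Both proofs are recursive, and multiply the dimension by $2$ or by $3$ at each step. To our knowledge no other case was known, the first open one being $Q_{10}$.

In Section \ref{cyclic} we give a direct construction that works in every dimension and for every cycle length. Moreover, the permutations can be taken to be the powers of a single one.

\begin{thm}\label{main}
For all $m\geq3$ and $n\geq1$, the torus $T(m,n)$ has a Hamiltonian cycle whose images under the $n$ cyclic shifts of the axes form an HD. In particular, the above conjecture is true, and every hypercube of even dimension has a fundamental Hamiltonian cycle.
\end{thm}

In Section \ref{groups} we replace the cyclic group by other groups, among them all abelian and all symmetric groups. A doubling construction then allows us to prescribe the full automorphism group.

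\begin{thm}\label{full}
Let $G$ be a finite group, embedded in the symmetric group $S_k$ with $k\geq2$. For every positive multiple $d$ of $4\cdot k!$, there is an HD of $Q_d$ whose full automorphism group is isomorphic to $G$.
\end{thm}

Thus no finite group is excluded for hypercubes. For complete graphs of odd order, by contrast, the full automorphism group of an HD has odd order, or has a unique involution, or is AGL$(1,p)$ with $p$ prime \cite{BLT}.

\section{A new cyclic construction}\label{cyclic}
We first build a shift-invariant $2$-factorization of $T(m,n)$ in which each factor has exactly $m$ cycles. We then join these cycles without losing the symmetry.

The vertices of $T(m,n)$ are the vectors $x=(x_0,\ldots,x_{n-1})\in\Z_m^n$, with indices in $\Z_n$, and $e_0,\ldots,e_{n-1}$ are the unit vectors. The \emph{level} of $x$ is $|x|=\sum_i x_i\in\Z_m$, and its \emph{support} is $\{i \mid x_i\neq0\}$. Since $m\geq3$, each edge can be written uniquely as $\{x,x+e_i\}$. We denote it by $[x,i]$, and we call $x$ its \emph{tail} and $i$ its \emph{direction}. The \emph{shift} $\rho$ is the linear map with $\rho(e_i)=e_{i+1}$.

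For $n=1$ there is nothing to prove. For $n=2$ we use the well-known map
\begin{equation}\label{spiral}
x\longmapsto
\begin{cases}
x+e_0 & \text{if } |x|\neq0,\\
x+e_1 & \text{if } |x|=0.
\end{cases}
\end{equation}
Its $m$th power acts on level $0$ as the translation by $e_1-e_0$, so it describes a Hamiltonian cycle $A$. The remaining edges form the cycle $B=\rho(A)$.

\medskip
Assume from now on that $n\geq3$. For a vertex $x$, let $\nu_x$ be the permutation of $\Z_n$ that fixes each index outside the support of $x$ and maps each index of the support to the next one in cyclic order. We define a permutation $\pi_x$ of $\Z_n$ as follows.
\begin{enumerate}
\item If $|x|\neq0$, then $\pi_x(c)=c$.
\item If $x=0$, then $\pi_x(c)=c+2$.
\item If $|x|=0$ and $x\neq0$, then $\pi_x(c)=\nu_x(c)+1$, with one exception: when the support of $x$ has the form $\{i,i+1\}$, the values at $c=i-1$ and $c=i+1$ are interchanged. In that case $\pi_x(i-1)=i+1$ and $\pi_x(i+1)=i$.
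\end{enumerate}
For $c\in\Z_n$, set
\[
F_c=\{[x,\pi_x(c)] \mid x\in\Z_m^n\}.
\]
These sets partition the edges of $T(m,n)$, because each $\pi_x$ is a permutation. Also, $\pi_{\rho(x)}(c+1)=\pi_x(c)+1$, and hence $F_c=\rho^c(F_0)$.

\begin{rem}
To find $\nu_x(c)$, one reads from position $c$ either a single $0$ or a word $b0\cdots0b'$ with $b,b'\neq0$. These words form a familiar example of a bifix code (see \cite{BPR} for this notion). No result on codes will be needed.
\end{rem}

The set $F_0$ consists of the edges $\{x,f(x)\}$, where $f(x)=x+e_{\pi_x(0)}$. We compare $f$ with a slightly simpler map. If $|x|=0$ and $x_0\neq0$, let $j(x)$ be the least $j\in\{1,\ldots,n-1\}$ with $x_j\neq0$. Define $\omega(x)=x+e_{\delta(x)}$, where
\[
\delta(x)=
\begin{cases}
0 & \text{if } |x|\neq0,\\
1 & \text{if } |x|=0 \text{ and } x_0=0,\\
\min\{j(x)+1,\,n-1\} & \text{if } |x|=0 \text{ and } x_0\neq0.
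\end{cases}
\]
The exception in rule 3 affects $\pi_x(0)$ for only two supports. For $\{n-1,0\}$ it gives $\pi_x(0)=n-1=\delta(x)$, and for $\{1,2\}$ it gives $\pi_x(0)=2$. Therefore $f$ and $\omega$ agree except at the $m$ vertices
\[
p_a=a(e_1-e_2),\qquad a\in\Z_m,
\]
where
\begin{equation}\label{defect}
f(p_a)=p_a+e_2=p_{a-1}+e_1=\omega(p_{a-1}).
\end{equation}

The next lemma uses the standard method of returning to one level and lifting a cycle one coordinate at a time; see, for instance, \cite[Section 2]{P}.

\begin{lem}\label{odometer}
The map $\omega$ is a cyclic permutation of $\Z_m^n$.
\end{lem}
\begin{proof}
Each application of $\omega$ raises the level by $1$. Hence $R=\omega^m$ maps level $0$ to itself, and there $R(x)=x+e_{\delta(x)}-e_0$ with $\delta(x)\neq0$. We identify a vertex of level $0$ with its coordinates $(x_0,\ldots,x_{n-2})$. Then
\[
R(x)_0=x_0-1,\qquad R(x)_k=x_k+\varepsilon_k(x_0,\ldots,x_{k-1})\quad(1\leq k\leq n-2),
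\]
where $\varepsilon_1$ is the indicator function of the condition $x_0=0$ and, for $k\geq2$, $\varepsilon_k$ is the indicator function of the condition
\[
x_0\neq0,\qquad x_i=0 \text{ for } 1\leq i\leq k-2,\qquad x_{k-1}\neq0.
\]
Thus $R$ induces a map $R_k$ on the first $k$ coordinates, for $1\leq k\leq n-1$. The sum of $\varepsilon_k$ over $\Z_m^k$ is $1$ if $k=1$ and $(m-1)^2$ otherwise, so it is always $1$ modulo $m$.

Clearly $R_1$ is a single cycle. If $R_k$ is a single cycle and $k\leq n-2$, then $m^k$ applications of $R_{k+1}$ restore the first $k$ coordinates and add $1$ to $x_k$. So $R_{k+1}$ is a single cycle too. By induction, $R$ is a cycle of length $m^{n-1}$. The $\omega$-orbit of $0$ therefore returns to $0$ for the first time after $m^n$ steps, and the assertion follows.
\end{proof}

For $1\leq a\leq m-1$ consider the plane
\[
\Pi_a=\{ue_0+ae_1+we_2 \mid u,w\in\Z_m\},
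\]
and let $\Pi_0$ be the set of all vertices lying in none of these planes. Note that $\Pi_0$ contains every vertex with $x_1=0$ and, when $n\geq4$, every vertex with $x_{n-1}\neq0$.

\begin{lem}\label{factor}
The map $f$ is a permutation with orbits $\Pi_0,\Pi_1,\ldots,\Pi_{m-1}$. Hence $F_0$ is a $2$-factor with exactly $m$ cycles.
\end{lem}
\begin{proof}
By \eqref{defect}, $f$ is the composition of $\omega$ with a permutation of the vertices $p_a$, so it is a permutation.

Let $1\leq a\leq m-1$. A vertex $x\in\Pi_a$ of level $0$ either equals $p_a$, or has $x_0\neq0$ and $j(x)=1$. In both cases $f(x)=x+e_2$. At all other vertices of $\Pi_a$ we have $f(x)=x+e_0$. Thus $f$ preserves $\Pi_a$, and $f^m$ acts on its $m$ vertices of level $0$ as the translation by $e_2-e_0$. It follows that $\Pi_a$ is an orbit of $f$.

The only vertex of $\Pi_a$ at which $f$ and $\omega$ differ is $p_a$. Hence, starting from $\omega(p_{a-1})=f(p_a)$, the map $\omega$ runs through all of $\Pi_a$ and ends at $p_a$. So the cycle of Lemma \ref{odometer}, on leaving $p_0$, traverses $\Pi_1,\ldots,\Pi_{m-1}$ in this order. It then goes from $\omega(p_{m-1})=f(p_0)$ through all of $\Pi_0$ and ends at $p_0$. On this last stretch $f$ and $\omega$ agree except at $p_0$. Therefore $\Pi_0$ is an orbit of $f$ as well.
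\end{proof}

We join these cycles by exchanging opposite sides of $4$-cycles, a common operation in this subject. The point is that an exchange must be carried out together with all its shifts, so that it affects $F_0$ in two places.

For a vertex $x$ of level $-2$, set $x^*=\rho^{-1}(x)$ and define the pairs
\[
P(x)=\{x,\ x+e_1\},\qquad P^*(x)=\{x^*,\ x^*+e_{n-1}\}.
\]
Given a set $X$ of vertices of level $-2$, let $L(X)$ be the multigraph on $\{\Pi_0,\ldots,\Pi_{m-1}\}$ having one edge for each of the pairs $P(x)$ and $P^*(x)$, $x\in X$. This edge joins the orbits that contain the two members of the pair. We say that $X$ is \emph{suitable} if
\begin{enumerate}
\item[(i)] the $4|X|$ vertices occurring in these pairs are distinct, and
\item[(ii)] $L(X)$ is a spanning tree with at most one loop added at each vertex.
\end{enumerate}

\begin{lem}\label{switch}
If there is a suitable set, then $T(m,n)$ has a Hamiltonian cycle $H$ such that $\{\rho^c(H)\mid c\in\Z_n\}$ is an HD.
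\end{lem}
\begin{proof}
Let $X$ be suitable. For $x\in X$, let $S(x)$ be the square with sides
\[
[x,0],\quad [x+e_1,0],\quad [x,1],\quad [x+e_0,1].
\]
The tails of these edges have level $-2$ or $-1$, which is not $0$. Hence the sides of $\rho^c(S(x))$ with direction $c$ belong to $F_c$, and those with direction $c+1$ belong to $F_{c+1}$.

Among the squares $\rho^c(S(x))$, with $x\in X$ and $c\in\Z_n$, those having sides of direction $0$ are the squares $S(x)$ and $\rho^{-1}(S(x))$. The tails of these sides form the pairs $P(x)$ and $P^*(x)$, respectively. By (i), no edge of direction $0$ lies in two of the squares. Applying $\rho$, we see that the squares are pairwise edge-disjoint.

In each square $\rho^c(S(x))$, we move the two sides in $F_c$ to $F_{c+1}$, and the two sides in $F_{c+1}$ to $F_c$. This gives a new partition $\{H_c\mid c\in\Z_n\}$ of the edges, still with $H_c=\rho^c(H_0)$. The set $H_0$ arises from $F_0$ by performing, for each of our pairs $\{u,v\}$, the replacement
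\begin{equation}\label{exchange}
\{u,u'\},\ \{v,v'\}\quad\longrightarrow\quad\{u,v\},\ \{u',v'\},
\end{equation}
where $u'=f(u)=u+e_0$ and $v'=f(v)=v+e_0$.

We first perform the replacements corresponding to the loops of $L(X)$. Each of them acts on a different cycle of $F_0$. In the order given by $f$, that cycle has the form $(u,u',\ldots,v,v',\ldots)$. So \eqref{exchange} just reverses the path from $u'$ to $v$, and leaves a single cycle on the same vertices.

The other replacements correspond to the edges of a spanning tree. Performed one at a time, each of them removes one edge from each of two different cycles and joins these cycles. Hence $H=H_0$ is a Hamiltonian cycle.
\end{proof}

\begin{lem}\label{suitable}
A suitable set exists for all $m\geq3$ and $n\geq3$.
\end{lem}
\begin{proof}
For $0\leq a\leq m-2$, let $y_a=-e_0+ae_1-(a+1)e_2$. This vertex has level $-2$, and
\begin{align*}
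P(y_a)&=\{-e_0+ae_1-(a+1)e_2,\ \ -e_0+(a+1)e_1-(a+1)e_2\},\\
P^*(y_a)&=\{ae_0-(a+1)e_1-e_{n-1},\ \ ae_0-(a+1)e_1\}.
\end{align*}
In the order listed, these four vertices have levels $-2,-1,-2,-1$ and $0$th coordinates $-1,-1,a,a$, where $a\neq-1$. The first two determine $a$ through their level and their coordinate of index $1$. Hence all these vertices are distinct as $a$ varies, and every set of vertices $y_a$ satisfies (i).

The pair $P(y_a)$ joins $\Pi_a$ to $\Pi_{a+1}$. The pair $P^*(y_a)$ gives a loop at $\Pi_{m-1-a}$ if $n=3$, while it joins $\Pi_0$ to $\Pi_{m-1-a}$ if $n\geq4$. We distinguish three cases.

\smallskip
\emph{Case $n=3$.} Take $X=\{y_0,\ldots,y_{m-2}\}$. Then $L(X)$ is the path $\Pi_0,\Pi_1,\ldots,\Pi_{m-1}$ with one loop at each vertex other than $\Pi_0$.

\smallskip
\emph{Case $n\geq4$, $m=2t+1$.} Take $X=\{y_0,\ldots,y_{t-1}\}$. Then $L(X)$ consists of the path $\Pi_0,\ldots,\Pi_t$ and of the edges joining $\Pi_0$ to $\Pi_{t+1},\ldots,\Pi_{m-1}$. This is a spanning tree.

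\smallskip
\emph{Case $n\geq4$, $m=2t$.} Here $t\geq2$. Take $X=\{y_0,\ldots,y_{t-2},z\}$, where $z=(t-1)(e_0+e_1)$ has level $-2$. We have
\begin{align*}
P(z)&=\{(t-1)e_0+(t-1)e_1,\ \ (t-1)e_0+te_1\},\\
P^*(z)&=\{(t-1)e_0+(t-1)e_{n-1},\ \ (t-1)e_0+te_{n-1}\}.
\end{align*}
These four vertices are distinct, and their $0$th coordinate $t-1$ differs from $-1,0,\ldots,t-2$. So (i) holds. The pair $P(z)$ joins $\Pi_{t-1}$ to $\Pi_t$, and $P^*(z)$ gives a loop at $\Pi_0$. Thus $L(X)$ consists of the path $\Pi_0,\ldots,\Pi_t$, the edges joining $\Pi_0$ to $\Pi_{t+1},\ldots,\Pi_{m-1}$, and one loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $n\leq2$ were treated at the beginning of this section. For $n\geq3$, apply Lemmas \ref{switch} and \ref{suitable}.
\end{proof}

\begin{ex}
Consider $Q_{10}=T(4,5)$, and write vertices as words. For $x=10210$ the permutation $\nu_x$ is the $3$-cycle $(0\;2\;3)$. So the edges of $F_0,\ldots,F_4$ with tail $x$ have directions $3,2,4,1,0$. For $x=01300$ the exception in rule 3 applies, and the directions are $2,3,1,4,0$.

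The factor $F_0$ has three cycles of length $16$ and one of length $976$. Our suitable set is $X=\{30300,\,11000\}$, and $H$ is obtained from $F_0$ as follows.
\[
\begin{array}{l|l|l}
\text{edges removed} & \text{edges added} & \text{effect}\\ \hline
{[10001,0]},\ [10002,0] & [10001,4],\ [20001,4] & \text{reverses a path in } \Pi_0\\
{[30300,0]},\ [31300,0] & [30300,1],\ [00300,1] & \text{joins } \Pi_0 \text{ and } \Pi_1\\
{[11000,0]},\ [12000,0] & [11000,1],\ [21000,1] & \text{joins } \Pi_1 \text{ and } \Pi_2\\
{[03003,0]},\ [03000,0] & [03003,4],\ [13003,4] & \text{joins } \Pi_0 \text{ and } \Pi_3
\end{array}
\]
For every hypercube $Q_{2n}$ with $n\geq4$, the cycle $H$ likewise differs from $F_0$ by the replacement of eight edges.
\end{ex}

\section{HDs with a prescribed automorphism group}\label{groups}
In this section we first extend Theorem \ref{main} to a class of groups containing all symmetric groups. We then show how to pass from a group of automorphisms to a full automorphism group.

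Given a finite group $G$, let $T(m,G)$ be the torus $T(m,|G|)$ with its axes indexed by $G$. Its vertices are the maps $x:G\to\Z_m$, and $G$ acts on it by $(gx)(h)=x(g^{-1}h)$. Thus $g$ maps edges of direction $h$ to edges of direction $gh$.

A \emph{starter} is a Hamiltonian cycle $H$ of $T(m,G)$ having no edge in common with $gH$ for any $g\neq1$. By counting edges, $\{gH\mid g\in G\}$ is then an HD, and $G$ acts sharply transitively on its cycles. We call $G$ \emph{admissible} if $T(m,G)$ has a starter for every $m\geq3$. Theorem \ref{main} says that all cyclic groups are admissible.

The next proof extends the product constructions used in \cite{MR,BMST} for the factors $2$ and $3$.

\begin{thm}\label{product}
Let $G=LK$, where $L$ and $K$ are admissible subgroups with $L\cap K=\{1\}$. Then $G$ is admissible. In particular, abelian groups, dihedral groups, symmetric groups and their direct products are admissible.
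\end{thm}
\begin{proof}
Let $H$ be a starter of $Y=T(m,K)$, and let $M$ be its length. We identify a vertex $x$ of $T(m,G)$ with the family $(x_l)_{l\in L}$ of vertices of $Y$ given by $x_l(k)=x(lk)$. In this way $T(m,G)$ becomes the Cartesian product of copies of $Y$ indexed by $L$, and $L$ acts by permuting the factors. Also, $(kx)_1=kx_1$ for $k\in K$.

Let $Z$ be the Cartesian product of the corresponding copies of $H$. It is a spanning subgraph of $T(m,G)$, and it is isomorphic to $T(M,L)$ compatibly with the action of $L$. So it contains a starter $C$ for $L$. We claim that $C$ is a starter for $G$.

Suppose that $e$ and $ge$ are edges of $C$, with $g\in G$. Let their directions lie in the cosets $lK$ and $l'K$, respectively, where $l,l'\in L$. Then $l^{-1}e$ and $l'^{-1}ge$ are edges of $Z$ with directions in $K$. The element $k=l'^{-1}gl$ maps the first to the second, hence $k\in K$. Projecting onto the factor indexed by $1$, we find that $k$ maps an edge of $H$ to an edge of $H$. Therefore $k=1$ and $g=l'l^{-1}\in L$. Since $C$ is a starter for $L$, we get $g=1$.

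The last assertion follows by induction from Theorem \ref{main}. For $S_k$, take $K=S_{k-1}$ and let $L$ be generated by a $k$-cycle.
\end{proof}

We now combine two known techniques. The first is Ringel's doubling of an HD of a hypercube \cite{Ri}, described in \cite{MR}. The second is used by Buratti, Lovegrove and Traetta \cite[Theorem 3.3]{BLT} for complete graphs: one reduces a group of automorphisms to a chosen subgroup by exchanging a few edges along an orbit of that subgroup.

\begin{thm}\label{doubling}
Let $\HH$ be an HD of $Q_{2n}$ with $n\geq2$, and let $G$ be a subgroup of $\Aut(\HH)$ in which every cycle of $\HH$ has trivial stabilizer. Then $Q_{4n}$ has an HD whose full automorphism group is isomorphic to $G$.
\end{thm}
\begin{proof}
Set $M=4^n\geq16$, and let $G$ act diagonally on $Q_{4n}=Q_{2n}\sq Q_{2n}$. The spanning subgraphs $H\sq H$, $H\in\HH$, partition the edges of this graph.

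Label the vertices of each $H\in\HH$ consecutively by $\Z_M$. As the stabilizers are trivial, we can do this so that each $g\in G$ carries the labelling of $H$ to that of $gH$. Each $H\sq H$ is now identified with $T(M,2)$, and so it splits into the cycles $A$ and $B$ given by \eqref{spiral}.

Let $\Sigma$ be the $2M$-cycle of $T(M,2)$ formed by the edges whose tail has level $0$. Its vertices are those of levels $0$ and $1$. The cycle $A$ consists of the edges of direction $0$ outside $\Sigma$ and the edges of direction $1$ in $\Sigma$. It traverses the rows $\Z_M\times\{j\}$ one after the other, and $B$ does the same with the columns.

Consider the squares $U$ and $V$ with vertex-sets $\{1,2\}\times\{1,2\}$ and $\{3,4\}\times\{4,5\}$. They are vertex-disjoint from $\Sigma$, so their sides belong alternately to $A$ and $B$. Exchange the sides of both squares between $A$ and $B$, obtaining $A'$ and $B'$. As in \eqref{exchange}, this reverses two disjoint paths of $A$, one within rows $1,2$ and one within rows $4,5$. It also reverses two disjoint paths of $B$, within columns $1,2$ and columns $3,4$. So $\{A',B'\}$ is an HD of $T(M,2)$.

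Fix $H_0\in\HH$, and call $H\sq H$ \emph{marked} if $H$ lies in the $G$-orbit of $H_0$. Let $\DD$ be the HD of $Q_{4n}$ that uses $\{A',B'\}$ in the marked tori and $\{A,B\}$ in all the others. By construction, $G\leq\Aut(\DD)$. We show that any $\varphi\in\Aut(\DD)$ lies in $G$.

Every edge of $Q_{4n}$ changes one of the $4n$ binary coordinates, or \emph{bits}, and $\varphi$ is a permutation of the bits followed by a translation. Consider the cycle $A$ or $A'$ in $H\sq H$. It contains at least $M-3$ copies of each edge of $H$ in the first factor, and $H$ changes each of its bits at least twice. So this cycle changes each bit of the first factor at least $2(M-3)>M+4$ times. On the other hand, it has at most $M+4$ edges in the second factor. The same holds for $B$ and $B'$ with the factors interchanged.

Thus, for each cycle of $\DD$, the bits that it changes more than $M+4$ times are exactly those of one factor. It follows that $\varphi$ preserves or interchanges the two sets of $2n$ bits. That is, there are automorphisms $\varphi_1,\varphi_2$ of $Q_{2n}$ such that $\varphi$ is one of the maps
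\[
(x,y)\mapsto(\varphi_1x,\varphi_2y),\qquad (x,y)\mapsto(\varphi_1y,\varphi_2x).
\]
Both projections of a cycle of $\DD$ lying in $H\sq H$ are equal to $H$. Hence, if $\varphi$ maps such a cycle into $H'\sq H'$, then $\varphi_1H=\varphi_2H=H'$ and $\varphi(H\sq H)=H'\sq H'$. So $\varphi$ permutes the tori.

Call an edge \emph{light} if the cycle of $\DD$ containing it changes its bit at most $M+4$ times. Then $\varphi$ preserves the set of light edges. In an unmarked torus these edges form $\Sigma$, while in a marked one they form $\Sigma\cup U\cup V$. So $\varphi$ permutes the marked tori. After composing it with an element of $G$, we may assume that it fixes $H_0\sq H_0$.

Now $\varphi$ induces an automorphism of $T(M,2)$ preserving both $\Sigma$ and $U\cup V$. In this torus, the vertices of $U$ have distances $1,2,2,3$ from $\Sigma$. The vertex $(3,4)$ has distance $6$, and the other vertices of $V$ have distance at least $7$. Therefore $\varphi$ fixes $(1,1)$, $(2,2)$ and $(3,4)$.

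Since $M>4$, every automorphism of $T(M,2)$ has the form $(i,j)\mapsto(a\pm i,\,b\pm j)$, possibly followed by the interchange of the coordinates. Only the identity and the interchange fix both $(1,1)$ and $(2,2)$, and the interchange moves $(3,4)$. As $H_0\sq H_0$ contains all vertices of $Q_{4n}$, we conclude that $\varphi$ is the identity. Hence $\Aut(\DD)=G$.
\end{proof}

Our second main result is now immediate.

\begin{proof}[Proof of Theorem \ref{full}]
Write $d=4n$ with $n=j\cdot k!$. By Theorem \ref{product}, the group $S_k\times\Z_j$ is admissible, so it acts sharply transitively on the cycles of an HD of $Q_{2n}$. Every cycle has trivial stabilizer in the subgroup $G$, and Theorem \ref{doubling} applies.
\end{proof}

\begin{rem}
If $G$ is itself admissible and non-trivial, the same proof realizes it as the full automorphism group of an HD of $Q_d$ for every positive multiple $d$ of $4|G|$. We do not know whether all finite groups are admissible. The smallest group not covered by Theorems \ref{main} and \ref{product} is the quaternion group of order $8$.
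\end{rem}

\end{document}
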